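\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\enc{\operatorname{enc}}

\begin{document}
\title{Asymptotically optimal encoding of all cuts of small value\\ in connectivity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an integer-valued symmetric submodular function on an $n$-element set with $f(\emptyset)=0$. Oum and Soko\l{}owski proved that the family of sets $X$ with $f(X)=k$ is a union of $O(n^{4k})$ cubes, where a cube consists of the sets obtained from one fixed set by adding some of a given collection of disjoint parts. We show that $16^k\sum_{i\le 2k}\binom ni$ cubes suffice, and we construct them with $O(n^{2k+1}\log n)$ submodular minimizations. The number of cubes is optimal up to a factor $2^{O(k)}$ for all $1\le k\le n/2$. For every fixed $k\ge1$ we also find the leading constant: the number of cubes needed in the worst case is $(2+o(1))(n/2)^{2k}/(2k)!$.
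\end{abstract}

\section{Introduction}\label{sec:intro}

Let $V$ be a finite set. We call $f:2^V\to\mathbb Z$ a \emph{connectivity function} if, for all $X,Y\subseteq V$,
\begin{enumerate}[label=\rm(\alph*)]
\item $f(X)=f(V-X)$,
\item $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$, and
\item $f(\emptyset)=0$.
\end{enumerate}
Cut functions of graphs and hypergraphs, cut-rank functions of graphs, and connectivity functions of matroids are all of this kind. Two simple examples are worth keeping in mind.
\begin{itemize}
\item A single hyperedge: $f(X)=1$ unless $X$ is $\emptyset$ or $V$. Here exponentially many sets have value~$1$.
\item Half of a cycle: $V$ is the vertex set of a cycle, and $f(X)$ is half the number of edges between $X$ and $V-X$.
\end{itemize}

A \emph{cube} on $V$ is a triple $(A,B,\mathcal P)$, where $A$ and $B$ are disjoint subsets of $V$ and $\mathcal P$ is a partition of $V-(A\cup B)$ into nonempty \emph{parts}. Its \emph{members} are the sets obtained from $A$ by adding any number of parts. A \emph{$k$-encoding} of $f$ is a list of cubes whose members, taken together, are exactly the sets $X$ with $f(X)=k$. Let $N(n,k)$ be the least integer such that every connectivity function on $n$ elements has a $k$-encoding with at most $N(n,k)$ cubes. Throughout, $\gamma$ is the time needed to evaluate $f$ once.

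Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l{}owski, and Stamoulis~\cite[Theorem 6.1]{BPPSS} found descriptions of this type, of polynomial size, for the sets of small cut-rank in a graph. Oum and Soko\l{}owski~\cite{OS26} extended this to all connectivity functions. They proved that $N(n,k)=O(n^{4k})$ and constructed an encoding in time $O(n^{2k+7}\gamma+n^{2k+8}+n^{4k+2})$. We know of no better bound for general $k$. For minimum cuts alone there are the decompositions of Cunningham~\cite{Cunningham} and Fujishige~\cite{Fujishige}; see Xu~\cite{Xu} for a recent algorithm.

Our first theorem halves the exponent and determines $N(n,k)$ up to a factor $2^{O(k)}$.

\begin{theorem}\label{thm:main}
Let $k\ge0$. Every connectivity function on $n$ elements has a $k$-encoding with at most
\[ 16^k\sum_{i=0}^{2k}\binom ni \]
cubes. For fixed $k$, it can be constructed in time $O(n^{2k+6}(\gamma+n)\log n)$. Moreover, for all $1\le k\le n/2$,
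\[
\Bigl(\frac{n}{4k}\Bigr)^{2k}\le \frac{2}{4^k}\binom{n}{2k}\le N(n,k)\le \Bigl(\frac{2en}{k}\Bigr)^{2k}.
\]
\end{theorem}

The lower bound comes from half of a cycle. Cycles play the same role in the theorem of Karger and Stein~\cite{KS} that a connected graph has $O(n^{2\alpha})$ cuts of size at most $\alpha$ times the minimum. Our second theorem says that, asymptotically, no connectivity function is worse than this example.

\begin{theorem}\label{thm:sharp}
For every fixed $k\ge1$,
\[
N(n,k)=\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr)\frac{2}{(2k)!}\Bigl(\frac n2\Bigr)^{2k}.
\]
\end{theorem}

Theorem~\ref{thm:sharp} concerns existence only; the running time above is for the encoding in Theorem~\ref{thm:main}. That encoding also speeds up the algorithm of~\cite{OS26} for cuts with a cardinality constraint, including \textsc{submodular minimum bisection}; see Corollary~\ref{cor:bisection}.

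The proof in~\cite{OS26} guesses $2k$ elements that certify the value of a cut, and then $2k$ more that locate the cut in a blocking digraph. We pay for all guesses from a single budget. Elements are moved one at a time to a set $E$ or are minimized out, and the budget is the local connectivity between the two sides of the cut outside $E$. It starts at $2k$ and yields a recursion like the one in the Sauer--Shelah lemma~\cite{Sauer,Shelah}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:lift} shows how to put an element back into a cube, and Section~\ref{sec:cover} uses this to prove Theorem~\ref{thm:main}. Section~\ref{sec:reduce} simplifies a connectivity function at negligible cost. Section~\ref{sec:series} shows that, after this simplification, only elements behaving like vertices of a cycle can cause many cubes. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:final}, and Section~\ref{sec:bisection} treats bisection.

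\section{Preliminaries}\label{sec:prelim}

We identify an element $v$ with $\{v\}$ and write $X+v$ for $X\cup\{v\}$. Let $\binom{m}{\le j}=\sum_{i=0}^j\binom mi$. A set $X$ \emph{splits} $P$ if both $P\cap X$ and $P-X$ are nonempty. A list of cubes \emph{covers} a family of sets if each set in the family is a member of one of the cubes.

Let $f$ be a connectivity function on $V$. It is well known, and immediate from the axioms, that $f$ is nonnegative and \emph{posimodular}:
\[ f(X-Y)+f(Y-X)\le f(X)+f(Y). \]
For disjoint sets $P$ and $X$, let $f(P\mid X)=f(X\cup P)-f(X)$. Then
\begin{align}
f(P\mid X)&\ge f(P\mid Y) &&\text{if } X\subseteq Y\subseteq V-P,\label{eq:dec}\\
f(P\mid X)+f(P\mid Y)&\ge0 &&\text{if $P$, $X$, $Y$ are pairwise disjoint.}\label{eq:opp}
\end{align}
The first inequality is submodularity. The second follows from it because $f(P\mid X)=-f(P\mid V-(X\cup P))$.

The \emph{local connectivity} of disjoint sets $X$ and $Y$ is
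\[ I(X,Y)=f(X)+f(Y)-f(X\cup Y)=f(X)-f(X\mid Y). \]
By \eqref{eq:dec}, it is nonnegative and nondecreasing in each argument. For $E\subseteq V$ and $X\subseteq V-E$, define
\[ \lambda^f_E(X)=I(X,V-(E\cup X))=f(X)+f(X\cup E)-f(E). \]
The first expression is symmetric and the second is submodular, so $\lambda^f_E$ is a connectivity function on $V-E$. Note that $\lambda^f_\emptyset=2f$. We drop the superscript when the function is clear.

We use two operations, each of which produces a connectivity function. The \emph{projection} of $f$ to $W\subseteq V$ is
\[ f_W(X)=\min\{f(Y):Y\subseteq V,\ Y\cap W=X\}\qquad(X\subseteq W). \]
This is $f_{\min}(X,W-X)$ for the canonical interpolation $f_{\min}$ of Oum and Seymour~\cite{OS06}. A projection of a projection of $f$ is again a projection of $f$. The \emph{quotient} of $f$ by a partition $\mathcal R$ of $V$ has ground set $\mathcal R$ and maps a set of classes to the value of $f$ on their union. We regard a cube on $\mathcal R$ as a cube on $V$ in the natural way.

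Projections can be evaluated by the following theorem.

\begin{theorem}[Orlin~\cite{Orlin}]\label{thm:orlin}
A submodular function on $n$ elements with evaluation time $\gamma$ can be minimized in time $O(n^5\gamma+n^6)$.
\end{theorem}

\section{Lifting cubes}\label{sec:lift}

Let $g$ be a connectivity function on $W$ and let $E\subseteq W$. An \emph{$E$-cube of $g$} is a cube on $W-E$ such that neither $g(X)$ nor $g(X\cup E)$ depends on the choice of the member $X$. In particular, $\lambda_E$ is constant on its members. An $\emptyset$-cube is simply called a \emph{cube of $g$}, and its \emph{value} is the common value of its members.

\begin{lemma}\label{lem:release}
Let $(A,B,\mathcal P)$ be an $E$-cube of $g$. For each $E'\subseteq E$, the value $g(X\cup E')$ is the same for all members $X$. Consequently,
\begin{enumerate}[label=\rm(\roman*)]
\item adding an element $v\in E$ to $A$ or to $B$ gives an $(E-v)$-cube of $g$, and
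\item the sets $X\cup E'$, where $X$ is a member and $E'\subseteq E$, are covered by $2^{\abs E}$ cubes of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a part $P$ is disjoint from a member $X$, then $0=g(P\mid X)\ge g(P\mid X\cup E')\ge g(P\mid X\cup E)=0$ by \eqref{eq:dec}.
\end{proof}

Now let $v\in W-E$, let $h=g_{W-v}$, and let $Q=(A,B,\mathcal P)$ be an $E$-cube of $h$. A \emph{lift} of $Q$ is a cube obtained by adding $v$ to $A$, to $B$, or to one part, such that every member $X$ of the new cube satisfies
\[ g(X)=h(X-v)\quad\text{and}\quad g(X\cup E)=h((X-v)\cup E). \]
A lift is an $E$-cube of $g$.

\begin{lemma}\label{lem:lift}
Either $Q$ has a lift, or $E\ne\emptyset$ and every member $X$ of $Q$ satisfies $g(v\mid X)\ge0$ and $g(v\mid X\cup E)\le0$. With $O(\log\abs W)$ evaluations of $g$, we can find a lift or confirm the second outcome.
\end{lemma}
\begin{proof}
Call the parts of $Q$ \emph{blocks}, and let $E$ be one more block if it is nonempty. Let $\mathcal B$ be the family of sets obtained from $A$ by adding blocks. For $Y\in\mathcal B$, the value $h(Y)$ depends only on whether $E\subseteq Y$. Thus $h$ is modular on $\mathcal B$. Let
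\[
\mathcal U=\{Y\in\mathcal B:g(v\mid Y)\le0\},\qquad
\mathcal D=\{Y\in\mathcal B:g(v\mid Y)\ge0\}.
\]
So $Y\in\mathcal U$ means $g(Y+v)=h(Y)$, and $Y\in\mathcal D$ means $g(Y)=h(Y)$. By \eqref{eq:dec}, $\mathcal U$ is closed upward and $\mathcal D$ is closed downward in $\mathcal B$. If $Y,Y'\in\mathcal U$, then
\begin{align*}
g((Y\cap Y')+v)&\le g(Y+v)+g(Y'+v)-g((Y\cup Y')+v)\\
&\le h(Y)+h(Y')-h(Y\cup Y')=h(Y\cap Y').
\end{align*}
Hence $\mathcal U$ is closed under intersection. In the same way, $\mathcal D$ is closed under union.

If $\mathcal U=\mathcal B$, then adding $v$ to $A$ gives a lift. If $\mathcal D=\mathcal B$, then adding $v$ to $B$ gives a lift. Suppose that neither holds. Then $A\notin\mathcal U$, and so $A\in\mathcal D$. As $\mathcal D$ is closed under union, some block $P$ has $A\cup P\notin\mathcal D$. Thus $A\cup P\in\mathcal U$. Since $\mathcal U$ is closed upward and under intersection and misses $A$, it consists exactly of the sets in $\mathcal B$ that contain $P$. If $P\in\mathcal P$, then adding $v$ to $P$ gives a lift. If $P=E$, then the second outcome holds.

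The first two cases are recognized by testing the smallest and the largest set of $\mathcal B$. In the last case, $P$ is found by binary search.
\end{proof}

Repeated use of Lemma~\ref{lem:lift} with $E=\emptyset$ gives the following.

\begin{corollary}\label{cor:lift}
Let $f$ be a connectivity function on $V$ and let $W\subseteq V$. For every cube $Q$ of $f_W$ there is a cube $Q^+$ of $f$, with the same value and the same number of parts, such that $X\mapsto X\cap W$ is a bijection from the members of $Q^+$ to those of $Q$.
\end{corollary}

\section{Covering all cuts of small value}\label{sec:cover}

For a connectivity function $g$ on $W$, a set $E\subseteq W$, and an integer $j$, let $c(g,E,j)$ be the least number of $E$-cubes of $g$ that cover $\{X\subseteq W-E:\lambda_E(X)\le j\}$. It is $0$ when $j<0$.

\begin{lemma}\label{lem:rec}
Let $v\in W-E$ and $\varepsilon=g(v\mid E)$. Then
\[
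c(g,E,j)\le
\begin{cases}
2c(g,E+v,j)&\text{if }\varepsilon<0,\\
c(g,E+v,j)+2c(g,E+v,j-1)&\text{if }\varepsilon=0,\\
c(g_{W-v},E,j)+2c(g,E+v,j-\varepsilon)&\text{if }\varepsilon>0.
\end{cases}
\]
In the last case, $g_{W-v}(E)=g(E)$.
\end{lemma}
\begin{proof}
Let $X\subseteq W-E$ satisfy $\lambda_E(X)\le j$, and let $Y=W-(E\cup X)$. Define
\[
\alpha(X)=\begin{cases}
g(v\mid X-v)&\text{if }v\in X,\\
g(v\mid Y-v)=-g(v\mid X\cup E)&\text{if }v\in Y.
\end{cases}
\]
Since $\lambda_E(X)=g(X)+g(Y)-g(E)$, we have
\begin{equation}\label{eq:drop}
\lambda_{E+v}(X-v)=\lambda_E(X)-(\alpha(X)+\varepsilon),
\end{equation}
and $\alpha(X)+\varepsilon\ge0$ by \eqref{eq:opp}. By \eqref{eq:drop} and Lemma~\ref{lem:release}(i), for each integer $d$, the sets $X$ with $\alpha(X)+\varepsilon\ge d$ are covered by $2c(g,E+v,j-d)$ $E$-cubes. Taking $d=0$ settles the case $\varepsilon<0$.

Suppose that $\varepsilon=0$. After taking $d=1$, it remains to cover the sets $X$ with $\alpha(X)=0$. Take a list attaining $c(g,E+v,j)$. By \eqref{eq:drop}, $X-v$ is a member of some cube $(A,B,\mathcal P)$ in the list. By Lemma~\ref{lem:release}, the numbers $a=g(v\mid X')$ and $b=g(v\mid X'\cup E)$ do not depend on the member $X'$ of this cube. If $a=b=0$, make $\{v\}$ a new part. If only $a$ is zero, add $v$ to $A$. If only $b$ is zero, add $v$ to $B$. Otherwise discard the cube. Each cube in the list yields at most one $E$-cube, and these cover all $X$ with $\alpha(X)=0$.

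Suppose that $\varepsilon>0$. After taking $d=\varepsilon$, it remains to cover the sets $X$ with $\alpha(X)<0$. Let $h=g_{W-v}$. Then $h(E)=\min(g(E),g(E+v))=g(E)$, and so
\[ \lambda^h_E(X-v)=h(X-v)+h(Y-v)-h(E)\le\lambda^g_E(X)\le j. \]
Take a list attaining $c(h,E,j)$. Apply Lemma~\ref{lem:lift} to each of its cubes, and keep the lifts found. Let $Q$ be a cube in the list having $X-v$ as a member. As $\alpha(X)<0$, the second outcome of Lemma~\ref{lem:lift} fails for $Q$, so we have kept a lift $Q^+$ of $Q$. One of $X-v$ and $X+v$ is a member of $Q^+$. If $v\in X$, then $g(X-v)>g(X)$, so $X-v$ is not a member. If $v\notin X$, then $g((X\cup E)+v)>g(X\cup E)$, so $X+v$ is not a member. In both cases $X$ is a member of $Q^+$.
\end{proof}

\begin{proposition}\label{prop:bound}
If $j\ge0$ and $m=\abs{W-E}$, then $c(g,E,j)\le 2^{g(E)}4^j\binom{m}{\le j}$.
\end{proposition}
\begin{proof}
We use induction on $m$. If $m=0$, then one cube suffices. Otherwise apply Lemma~\ref{lem:rec}, and let $C=2^{g(E)}4^j$. Recall that $g(E+v)=g(E)+\varepsilon$. If $\varepsilon<0$, then $c(g,E,j)\le2^{1+\varepsilon}C\binom{m-1}{\le j}\le C\binom{m}{\le j}$. If $\varepsilon\ge0$, then the first term of the recursion is at most $C\binom{m-1}{\le j}$. The second is at most $C\binom{m-1}{\le j-1}$, because $2\cdot4^{-1}\le1$ and $2\cdot2^\varepsilon4^{-\varepsilon}\le1$ for $\varepsilon\ge1$. These two bounds add up to $C\binom m{\le j}$.
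\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:bound} with $g=f$, $E=\emptyset$, and $j=2k$. We obtain at most $16^k\binom n{\le2k}$ cubes of $f$ that cover all sets of value at most $k$. Those of value $k$ form a $k$-encoding. For $1\le k\le n/2$, the inequality $\binom n{\le 2k}\le(en/(2k))^{2k}$ gives $N(n,k)\le(2en/k)^{2k}$.

The proof of Lemma~\ref{lem:rec} is a recursive algorithm of depth at most $n$, in which every function is a projection of $f$. We omit calls with $j<0$. Give each call the weight $2^{g(E)}4^j\binom m{\le j}\ge1$. By the computation in Proposition~\ref{prop:bound}, the weight of a call bounds both the length of its output and the total weight of its children. So there are $O(n^{2k})$ calls and cubes at each depth. Each of them requires $O(\log n)$ evaluations of a projection and $O(n\log n)$ further steps. Theorem~\ref{thm:orlin} now gives the running time.

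For the lower bound, let $f$ be half the cut function of a cycle of length $n$ (two parallel edges if $n=2$). Exactly $2\binom n{2k}$ sets have value $k$. Let $(A,B,\mathcal P)$ be a cube of $f$ of value $k\ge1$. For distinct parts $P$ and $P'$, the number of edges between them is $f(P\mid A)-f(P\mid A\cup P')=0$. No part equals $V$, so each part has positive value. Thus the union $R$ of all parts satisfies
\[ \abs{\mathcal P}\le\sum_{P\in\mathcal P}f(P)=f(R)\le f(A)+f(A\cup R)=2k. \]
Hence the cube has at most $4^k$ members, and $N(n,k)\ge2\cdot4^{-k}\binom n{2k}\ge(n/(4k))^{2k}$.
\end{proof}

\section{Reduced connectivity functions}\label{sec:reduce}

We turn to the upper bound in Theorem~\ref{thm:sharp}. In the language of flowers~\cite{OSW,AO}, the plan is to remove large anemones and then to show that only long daisies matter. We do not use any results on flowers.

In Sections~\ref{sec:reduce}--\ref{sec:final}, $k\ge1$ is fixed and all implicit constants depend only on $k$. Let $s=\lfloor\frac14\log_2n\rfloor$, where $n$ is large enough that $s\ge8k$. Note that $\sqrt n\le n/s$. All ground sets have at most $n$ elements. Let $\enc(f)$ be the least size of a $k$-encoding of $f$.

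A connectivity function $f$ on $V$ is \emph{reduced} if the following hold.
\begin{enumerate}[label=\rm(R\arabic*)]
\item\label{R1} $f(v)>0$ for all $v\in V$.
\item\label{R2} If $F$ and $P$ are disjoint, $P\ne\emptyset$, $\abs{F\cup P}\le s$, $f(F)\le8k$, and $f(P\mid F)\le0$, then $f(v\mid F)\le0$ for some $v\in P$.
\item\label{R3} If $F$, $F'$, $U$ are pairwise disjoint, each of $F$ and $F'$ has size at most $s$ and value at most $8k$, and $f(u\mid F)\le0$ and $f(u\mid F')\le0$ for all $u\in U$, then $\abs U<\sqrt n$.
\end{enumerate}
By \ref{R1} and \ref{R2} with $F=\emptyset$, a reduced function satisfies
\begin{equation}\label{eq:positive}
f(P)\ge1\qquad\text{whenever }1\le\abs P\le s.
\end{equation}

\begin{lemma}\label{lem:reduce}
For every connectivity function $f$ on at most $n$ elements, there is a reduced connectivity function $f'$ on at most $n$ elements with $\enc(f)\le\enc(f')+O(n^{2k-1/4})$.
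\end{lemma}
\begin{proof}
Proposition~\ref{prop:bound} and Lemma~\ref{lem:release}(ii) imply the following.
\begin{itemize}
\item[$(*)$] If $\abs F\le s$, $f(F)\le8k$, and $d\in\{1,2\}$, then the sets $X$ with $f(X)=k$ and $\lambda_F(X-F)\le2k-d$ are covered by $O(2^sn^{2k-d})$ cubes of $f$ of value $k$.
\end{itemize}
We shrink the ground set as long as one of the three conditions fails. Below, $X$ is a set of value $k$ and $Y=V-X$. Note that $\lambda_F(X-F)=I(X-F,Y-F)\le I(X,Y)=2k$ for every $F$.

\emph{Suppose that \ref{R1} fails for $v$.} By \eqref{eq:dec} and \eqref{eq:opp}, adding $v$ never changes the value of a set. We replace $f$ by $f_{V-v}$. This costs nothing, as $\{v\}$ can be added to every cube as a new part.

\emph{Suppose that \ref{R2} fails for $F$ and $P$.} We may take $P$ to be a minimal nonempty set with $f(P\mid F)\le0$. Then $\abs P\ge2$. Let $H=F\cup P$, so that $f(H)\le 8k$. If $X$ splits $P$ into $P_1=P\cap X$ and $P_2=P\cap Y$, then \eqref{eq:opp} gives
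\begin{align*}
\lambda_F(X-F)-\lambda_H(X-H)&=f(P_1\mid X-H)+f(P_2\mid Y-H)+f(P\mid F)\\
&\ge-f(P_1\mid F\cup P_2)-f(P_2\mid F\cup P_1)+f(P\mid F)\\
&=f(P_1\mid F)+f(P_2\mid F)-f(P\mid F)\ge2.
\end{align*}
By $(*)$ applied to $H$, these sets $X$ are covered by $O(2^sn^{2k-2})$ cubes. At this cost we replace $f$ by the quotient that merges $P$ into one element.

\emph{Suppose that \ref{R1} holds and \ref{R3} fails for $F$, $F'$, $U$.} By $(*)$, at the cost of $O(2^sn^{2k-1})$ cubes we may restrict attention to the sets $X$ with $\lambda_F(X-F)=\lambda_{F'}(X-F')=2k$. Let $F_1$, $F_1'$, $U_1$ be the intersections of $F$, $F'$, $U$ with $X$. Since
\[ 2k=I(X-F,Y-F)\le I(X-F_1,Y)=2k-I(F_1,Y), \]
we have $I(F_1,Y)=0$. Likewise $I(F\cap Y,X)=0$. The latter implies that $f(u\mid F_1)=f(u\mid F)\le0$ for all $u\in U_1$. Hence $f(U_1\mid F_1)\le0$, and in the same way $f(U_1\mid F_1')\le0$. By \eqref{eq:opp},
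\begin{align*}
I(F_1\cup U_1,Y)&=I(F_1,Y)+f(U_1\mid F_1)-f(U_1\mid F_1\cup Y)\\
&\le f(U_1\mid F_1)+f(U_1\mid F_1')\le0.
\end{align*}
So $I(U\cap X,Y)=0$, and by symmetry $I(U\cap Y,X)=0$. For $S_1\subseteq U\cap X$ and $S_2\subseteq U\cap Y$, it follows that
\[ f((X-S_1)\cup S_2)=f(X-S_1)+f(S_2)=f(Y\cup S_1)+f(S_2)=k+f(S_1)+f(S_2). \]
If $u\in S\subseteq U$, then $2f(S)=I(S,V-S)\ge I(u,F)\ge f(u)>0$. Therefore $X$ is the unique minimizer of $f$ among the sets that agree with $X$ outside $U$. In particular, $f_{V-U}(X-U)=k$. If we apply Corollary~\ref{cor:lift} to the cubes of a $k$-encoding of $f_{V-U}$, then by uniqueness the resulting cubes cover $X$. So we may replace $f$ by $f_{V-U}$.

The second step occurs at most $n$ times and the third at most $\sqrt n$ times. The total cost is $O(2^sn^{2k-1/2})=O(n^{2k-1/4})$.
\end{proof}

A \emph{minor} of $f$ is a projection of a quotient of $f$.

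\begin{lemma}\label{lem:petals}
Let $g$ be a minor of a reduced function $f$. Let $E,M_1,\dots,M_t$ be pairwise disjoint subsets of its ground set such that $g(E)\le2k$, and $M_i\neq\emptyset$ and $g(M_i\mid E)\le0$ for all $i$. Then $t=O(n/s)$.
\end{lemma}
\begin{proof}
Let $E_i=E\cup M_1\cup\dots\cup M_i$. By \eqref{eq:dec}, adding an $M_i$ to a superset of $E$ disjoint from $M_i$ never increases $g$. So $2k\ge g(E_0)\ge\dots\ge g(E_t)\ge0$, and $g(E_a)=g(E_b)$ for some $a\le b$ with $b-a\ge t/(2k+1)-1$. Adding any of $M_{a+1},\dots,M_b$ to $E_a$ gives a value between $g(E_b)$ and $g(E_a)$. Thus we have a cube of $g$ with $b-a$ parts. By Corollary~\ref{cor:lift}, $f$ has a cube $(A,B,\mathcal P)$ of value at most $2k$ with $\abs{\mathcal P}=b-a$. Every union $R$ of its parts satisfies $f(R)\le f(A)+f(A\cup R)\le4k$.

Call a part \emph{small} if it has at most $s/(4k+1)$ elements. All but $O(n/s)$ parts are small. Starting from $F=\emptyset$, add a small part to $F$ as long as some small part increases $f(F)$. This stops after at most $4k$ steps. Every remaining small part $P$ has $f(P\mid F)\le0$, and by \ref{R2} it contains an element $u$ with $f(u\mid F)\le0$. Let $U_0$ consist of one such element from each remaining small part.

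Every $S\subseteq U_0$ satisfies $f(S)\le f(F)+f(F\cup S)\le2f(F)\le8k$. The same greedy procedure therefore finds $F'\subseteq U_0$ with $\abs{F'}\le8k\le s$ and $f(u\mid F')\le0$ for all $u\in U_0-F'$. By \ref{R3}, $\abs{U_0-F'}<\sqrt n$. Hence $\abs{\mathcal P}=O(n/s)$.
\end{proof}

\section{Series elements}\label{sec:series}

In this section, $f$ is a reduced connectivity function on $V$. An element $v$ is a \emph{series element} if there are distinct $u,w\in V-v$, its \emph{neighbors}, such that
\begin{equation}\label{eq:series}
f(v\mid X)=1-\abs{X\cap\{u,w\}}\qquad\text{for all }X\subseteq V-v.
\end{equation}
The neighbors are exactly the elements $x$ with $I(v,x)=1$. So they are unique, and being a neighbor is a symmetric relation on series elements. It suffices to check \eqref{eq:series} for $X\subseteq\{u,w\}$, because
\[ -f(v\mid\{u,w\}-X)\le f(v\mid X)\le f(v\mid\{u,w\}\cap X). \]
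Let $Z$ be the set of series elements both of whose neighbors are series elements.

Consider a minor $g$ of $f$, obtained by taking the quotient by $\mathcal R$ and projecting to $W\subseteq\mathcal R$. An \emph{extension} of $M\subseteq W$ is a subset of $V$ that is a union of classes of $\mathcal R$, including all classes in $M$ and none in $W-M$. Then $g(M)$ is the least value of an extension of $M$. By submodularity, the extensions attaining this value are closed under intersection. Let $\widehat M$ be the smallest one.

If $M\subseteq L$, then $\widehat M\subseteq\widehat L$, because $\widehat M\cap\widehat L$ is an extension of $M$ of value at most $g(M)+g(L)-f(\widehat M\cup\widehat L)\le g(M)$. If $M\cap L=\emptyset$, then $\widehat M\subseteq\widehat{W-L}\subseteq V-\widehat L$, so $\widehat M$ and $\widehat L$ are disjoint.

\begin{lemma}\label{lem:window}
Let $M_1,\dots,M_7$ be disjoint nonempty subsets of $W$ with union $M$. Suppose that $g(M_a\cup\dots\cup M_b)=1$ for all $1\le a\le b\le7$, that $g(M_3\cup M_5)\ge2$, and that $\abs{\widehat M}\le s$. Then every class in $M_5$ is a subset of $Z$.
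\end{lemma}
\begin{proof}
Let $S,T\subseteq\widehat M$ have value $1$. By \eqref{eq:positive} and submodularity, if $S\cap T\neq\emptyset$, then $S\cap T$ and $S\cup T$ have value $1$. By \eqref{eq:positive} and posimodularity, if neither set contains the other, then $S-T$ has value~$1$.

Let $L_i$ be the smallest extension of $M_1\cup\dots\cup M_i$ of value $1$, and let $R=\widehat{M-M_1}$. Then $L_1\subsetneq\dots\subsetneq L_7=\widehat M$ and $R\subseteq \widehat M$. The set $L_2\cup R$ is an extension of $M$ of value $1$, so it equals $\widehat M$.

If $L_i\subseteq F\subsetneq L_{i+1}$ and $f(F)=1$, then \ref{R2} and \eqref{eq:positive} give $v\in L_{i+1}-F$ with $f(F+v)=1$. So we can order $\widehat M-L_2$ as $u_1,\dots,u_p$ in such a way that all sets $F_i=L_2\cup\{u_1,\dots,u_i\}$, for $0\le i\le p$, have value $1$, and $L_2,\dots,L_7$ are among them. For $1\le a\le b\le p$, neither of $R$ and $F_{a-1}$ contains the other. Hence $\{u_a,\dots,u_b\}=(R-F_{a-1})\cap F_b$ has value $1$. It follows that, for $1<i<p$,
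\begin{equation}\label{eq:test}
\text{if $I(u_{i-1},u_{i+1})=0$, then $u_i$ is a series element with neighbors $u_{i-1}$ and $u_{i+1}$.}
\end{equation}

The sets $L_3-L_2$ and $L_5-L_4$ have value $1$. Their union is an extension of $M_3\cup M_5$, so their local connectivity is $0$. Thus there are $a<b$ with $I(u_a,u_b)=0$. Choose them with $b-a$ minimum. Then $b-a\ge2$. If $b-a\ge3$, then by minimality $\{u_a,u_{b-1}\}$, $\{u_{b-1},u_b\}$, and $\{u_{a+1},u_{b-1}\}$ have value $1$. Subtracting the third set from the union of the first two gives $f(\{u_a,u_b\})=1$, a contradiction. So $b-a=2$, and \eqref{eq:test} applies to $u_{a+1}$.

If $u_i$ is a series element with neighbors $u_{i-1}$ and $u_{i+1}$, then $I(u_i,u_{i\pm2})=0$ whenever these elements exist. By repeated use of \eqref{eq:test}, all of $u_2,\dots,u_{p-1}$ are series elements, and $u_3,\dots,u_{p-2}\in Z$. The latter elements include all of $L_5-L_4$, which contains every class in $M_5$.
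\end{proof}

Call the minor $g$ \emph{admissible} if at most $4k+n/s$ classes of $\mathcal R$ are subsets of $Z$. Projections of admissible minors are admissible. For such minors we can improve Proposition~\ref{prop:bound} by a factor of $s$. We start with $j=1$, using a tree in the style of Gomory and Hu~\cite{GH}.

\begin{lemma}\label{lem:one}
If $g$ is an admissible minor on $W$ and $g(E)\le2k$, then $c(g,E,1)=O(n/s)$.
\end{lemma}
\begin{proof}
We may assume that $E\ne W$. Let $\lambda=\lambda^g_E$. For $M\subseteq W-E$,
\begin{equation}\label{eq:lambda}
\lambda(M)=g(M)+g(M\mid E)\quad\text{and}\quad g(M\mid E)\le g(M).
\end{equation}
Consider trees whose nodes are nonempty sets partitioning $W-E$, such that each edge divides $W-E$ into two sides of $\lambda$-value at most $1$. Let $T$ be such a tree with the most nodes.

We claim that no set $X$ with $\lambda(X)\le1$ splits a node $M$. Suppose that one does. For each component of $T-M$ in turn, let $S$ be the union of its nodes. Replace $X$ by $X\cup S$ if $\lambda(X\cap S)\ge1$, and by $X-S$ otherwise. This preserves $\lambda(X)\le1$, by submodularity in the first case and by posimodularity for $X$ and $X\cap S$ in the second. Now replace $M$ by two adjacent nodes $M\cap X$ and $M-X$, and attach each component to the node on its side of $X$. This contradicts the choice of $T$.

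By the claim, we may apply Proposition~\ref{prop:bound} to the quotient of $g$ that merges each node. So it is enough to prove that $T$ has $O(n/s)$ nodes.

Each leaf $M$ has $\lambda(M)\le1$, and so $g(M\mid E)\le0$ by \eqref{eq:lambda}. By Lemma~\ref{lem:petals}, $T$ has $O(n/s)$ leaves. Hence it has $O(n/s)$ nodes of degree other than $2$, and the nodes of degree $2$ form $O(n/s)$ paths. Thus all but $O(n/s)$ nodes can be divided into disjoint \emph{windows}, each a path $M_1,\dots,M_7$ of nodes of degree $2$. Discard a window if
\begin{itemize}
\item some nonempty union $M$ of its nodes has $g(M\mid E)\le0$, or
\item the union $M$ of all its nodes has $\abs{\widehat M}>s$, or
\item some class in $M_5$ is a subset of $Z$.
\end{itemize}
Each rule discards $O(n/s)$ windows: the first by Lemma~\ref{lem:petals}, the second because the sets $\widehat M$ are disjoint, and the third by admissibility. We show that no window is left.

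Suppose that $M_1,\dots,M_7$ is left. A set $M=M_a\cup\dots\cup M_b$ is the difference of two sides of edges of $T$, so $\lambda(M)\le2$. As $g(M\mid E)\ge1$, \eqref{eq:lambda} gives $g(M)=1$ and $\lambda(M)=2$. By Lemma~\ref{lem:window} and the last two rules, $g(M_3\cup M_5)\le1$. Then $\lambda(M_3\cup M_5)\le2$, and so $\lambda(M_3\mid M_5)\le0$. Let $S$ be the side of the edge $M_2M_3$ containing $M_2$. By \eqref{eq:opp} for $\lambda$, we have $\lambda(M_3\mid S\cup M_4)\ge0$. Thus $\lambda(S\cup M_4)\le\lambda(S\cup M_3\cup M_4)\le1$. Posimodularity now gives
\[ 4=\lambda(M_3)+\lambda(M_4)\le\lambda(S\cup M_3)+\lambda(S\cup M_4)\le2, \]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:saving}
If $g$ is an admissible minor, $j\ge1$, and $g(E)+j\le2k$, then $c(g,E,j)=O(n^j/s)$.
\end{proposition}
\begin{proof}
We use induction on $j$. Lemma~\ref{lem:one} is the case $j=1$. For $j\ge2$, apply Lemma~\ref{lem:rec} repeatedly to the first term of the recursion, until no element is left outside $E$. This takes at most $n$ steps. All triples that arise consist of an admissible minor $g'$, a set $E'$, and an integer $j'$ with $g'(E')+j'\le2k$.

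Along the first terms, the value of $E$ never increases, and a factor $2$ appears only when it decreases. So these factors have product at most $4^k$. Each second term has $j'<j$. It is $O(n^{j-1}/s)$, by induction if $j'\ge1$ and because it is at most $4^k$ if $j'\le0$. Hence $c(g,E,j)\le4^k(1+n\cdot O(n^{j-1}/s))$.
\end{proof}

\section{Final proof}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound is part of Theorem~\ref{thm:main}. By Lemma~\ref{lem:reduce}, it remains to prove that a reduced function $f$ on a set $V$ of at most $n$ elements satisfies
\begin{equation}\label{eq:goal}
\enc(f)\le\frac{2(n/2)^{2k}}{(2k)!}+O(n^{2k}/s).
\end{equation}

Let $\Gamma$ be the simple graph on $V$ that joins each element of $Z$ to its two neighbors. Both ends of an edge are series elements and are neighbors of each other. So $\Gamma$ has maximum degree at most $2$, and its vertices of degree $2$ are exactly the elements of $Z$. Let $\delta(X)$ be the set of edges of $\Gamma$ between $X$ and $V-X$, and let
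\[ \mu(X)=2f(X)-\abs{\delta(X)}. \]
Then $\mu(X)=\mu(V-X)$, and by \eqref{eq:series}, $\mu(X)$ depends only on $X-Z$. In particular, $\mu$ vanishes on subsets of $Z$. A component of $\Gamma$ contained in $Z$ therefore has value $0$. By \eqref{eq:positive}, there are at most $n/s$ such components.

Let $E\subseteq Z$, $X\subseteq V$, and $Y=V-X$. Substituting $f=(\mu+\abs\delta)/2$ into $f(X-E)+f(Y-E)-f(E)$ gives
\begin{equation}\label{eq:mu}
\lambda_E(X-E)=\mu(X)+(\text{the number of edges of $\Gamma$ between $X-E$ and $Y-E$}).
\end{equation}
For $E=Z$ this says that $\mu(X)=\lambda_Z(X-Z)$. So $\mu$ is a connectivity function, and every set $X$ of value $k$ has $\abs{\delta(X)}\le2k$.

\medskip
\emph{Sets with $\abs{\delta(X)}<2k$.}
Fix a set $D$ of $b<2k$ edges of $\Gamma$. Form $E$ by choosing an end in $Z$ of each edge in $D$. Then $f(E)\le\abs E\le b$. Let $g$ be the quotient of $f$ that merges each component of $\Gamma-E$. Among the components contained in $Z$, at most $2b$ have a neighbor in $E$, and the others are components of $\Gamma$. Counting also the singletons of $E$, at most $3b$ classes contained in $Z$ are not components of $\Gamma$. Any components of $\Gamma$ contained in $Z$ have more than $s$ elements, so there are at most $n/(s+1)$ of them. For large $n$ we have $3b+n/(s+1)\le n/s$, and so $g$ is admissible.

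If $f(X)=k$ and $\delta(X)=D$, then $X$ is a union of classes, and $\lambda_E(X-E)=2k-b$ by \eqref{eq:mu}. By Proposition~\ref{prop:saving} and Lemma~\ref{lem:release}(ii), these sets are covered by $O(n^{2k-b}/s)$ cubes of value $k$. There are $O(n^b)$ choices of $D$ for each $b$. So this case needs $O(n^{2k}/s)$ cubes in total.

\medskip
\emph{Sets with $\abs{\delta(X)}=2k$.}
These sets satisfy $\mu(X)=0$. The zeros of $\mu$ are closed under union and complement, so they are the unions of classes of a partition of $V$. Each element of $Z$ is a class by itself. Let $G$ be the multigraph obtained from $\Gamma$ by identifying each class to a vertex. Every vertex set $X$ of $G$ satisfies $\abs{\delta(X)}=2f(X)$. Thus all cuts of $G$ have even size, and our task is to encode the vertex sets of $G$ whose cut has size $2k$.

Divide the edges of each path and each cycle of $\Gamma$ into \emph{groups} of two consecutive edges, with one single-edge group if needed. A path on $\ell$ vertices gives at most $\ell/2$ groups, and a cycle gives at most $(\ell+1)/2$. Cycles of $\Gamma$ are contained in $Z$, so the number $q$ of groups is at most $n/2+n/s$. The common end of a two-edge group is its \emph{center}. It lies in $Z$, so in $G$ it is incident with those two edges only.

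To \emph{flip} a set means to take the symmetric difference with it. A cut of $G$ determines its vertex set up to flipping components of $G$. So the sets with a given cut of size $2k$ form at most $4^k$ cubes, whose parts are the components not meeting the cut. Only $O(n^{2k-1})$ cuts of size $2k$ contain two edges of one group, and they need $O(n^{2k-1})$ cubes.

Now fix $2k$ distinct groups, lying in exactly $r$ components of $G$. Consider the sets whose cut consists of one edge from each of them. This family is closed under flipping the center of a chosen group, and under flipping a component that contains no chosen group. By flipping centers we can make the cut equal to a fixed choice of one edge from each group. Hence the family has at most $2^r$ orbits under these flips, and each orbit is a cube of value $k$. The family is empty unless each component contains an even number of the chosen groups.

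Let $q_1,\dots,q_m$ be the numbers of groups in the components of $G$, and let
\[ \phi_a(z)=2\cosh(az)-1=1+2\sum_{i\ge1}\frac{a^{2i}}{(2i)!}z^{2i}. \]
Since $\binom a{2i}\le a^{2i}/(2i)!$, the total number of orbits, over all choices of $2k$ groups, is at most the coefficient of $z^{2k}$ in $\phi_{q_1}\cdots\phi_{q_m}$. For $a\ge b\ge0$, the series
\[ \phi_{a+b}-\phi_a\phi_b=2\bigl(\cosh(az)-\cosh((a-b)z)\bigr)+2\bigl(\cosh(bz)-1\bigr) \]
has nonnegative coefficients. So the number of orbits is at most the coefficient of $z^{2k}$ in $\phi_q$, namely
\[ \frac{2q^{2k}}{(2k)!}\le\frac{2(n/2)^{2k}}{(2k)!}+O(n^{2k}/s). \]
This proves \eqref{eq:goal}.
\end{proof}

\section{Application to submodular minimum bisection}\label{sec:bisection}

Given a connectivity function $f$ on $n$ elements and an integer $k$, \textsc{submodular minimum bisection} asks for a set $X$ with $\abs X=\lfloor n/2\rfloor$ and $f(X)\le k$. Oum and Soko\l{}owski~\cite{OS26} solve a more general problem by running a subset-sum computation on each cube. With our encoding, their argument gives the following.

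\begin{corollary}\label{cor:bisection}
Fix $k\ge0$. Given a connectivity function $f$ on an $n$-element set $V$, a set $W\subseteq V$, and a set $T\subseteq\{0,\dots,n\}$, we can decide in time $O(n^{2k+6}(\gamma+n)\log n)$ whether some set $X$ has $f(X)=k$ and $\abs{X\cap W}\in T$, and find one if so.
\end{corollary}
\begin{proof}
Construct the encoding of Theorem~\ref{thm:main}. For a cube $(A,B,\mathcal P)$, the possible values of $\abs{X\cap W}$ are $\abs{A\cap W}$ plus the subset sums of the numbers $\abs{P\cap W}$, $P\in\mathcal P$. Dynamic programming finds these sums, with witnesses, in time $O(n^2)$ per cube.
\end{proof}

It is asked in~\cite{OS26} whether \textsc{submodular minimum bisection} is fixed-parameter tractable for all connectivity functions. The related problem \textsc{Vertex Bisection} is W[1]-hard~\cite{BFSS}. The standard technique of hiding one non-basis in a uniform matroid (see~\cite{JK}) shows that in the oracle model the answer is negative, and that the exponent must grow linearly with $k$.

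\begin{proposition}
Let $n>2k+2$ be even. Every deterministic algorithm for \textsc{submodular minimum bisection} makes at least $\binom{n/2+k+1}{k+1}$ oracle queries on some $n$-element instance with parameter $k$.
\end{proposition}
\begin{proof}
Let $r=k+1$, and partition $V$ into $H$ and $U$ with $\abs H=n/2-r$. For a matroid $M$ on $U$, let $f_M(X)$ be the connectivity of $X\cap U$ in $M$, increased by $r$ if $X$ splits $H$. This is a connectivity function. Let $M_0$ be the uniform matroid of rank $r$. For an $r$-subset $S$ of $U$, let $M_S$ be the matroid whose bases are the $r$-subsets other than $S$.

If $\abs X=n/2$ and $X$ does not split $H$, then both $X\cap U$ and $U-X$ have at least $r$ elements. So $f_{M_0}(X)\ge r$ whenever $\abs X=n/2$. On the other hand, $f_{M_S}(H\cup S)=k$. The two functions differ only on the sets $X$ with $X\cap U\in\{S,U-S\}$. As $\abs U>2r$, a query distinguishes $f_{M_0}$ from $f_{M_S}$ for at most one $S$. Hence the algorithm needs $\binom{\abs U}{r}$ queries on $f_{M_0}$.
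\end{proof}

We close with two questions. Can the error term in Theorem~\ref{thm:sharp} be improved from $O(1/\log n)$ to $O(1/n)$? And is there always a $k$-encoding with $O(n^{2k})$ cubes, no two of which share a member?

\end{document}
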